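\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{notations}{Notations}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\oo}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\BG}{\mathbf{Bun}}
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\mathfrak t}
\newcommand{\ZG}{\mathscr Z(G)}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Id}{\operatorname{Id}}

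\begin{document}
\title[Automorphisms of moduli of principal bundles]{Automorphisms of moduli spaces of principal bundles via quadratic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fringuelli's theorem on the automorphisms of the moduli space of semistable $G$-bundles, for every almost-simple group $G$, every topological type and every curve of genus at least $4$ in characteristic zero. The curve is recovered as the locus of quadratic Hitchin Hamiltonians of rank at most $\dim G$, and the radicals of these quadratic forms recover the adjoint bundle. No analysis of singular Hitchin fibers is needed.
\end{abstract}
\maketitle

\section*{Introduction}
Fix a connected smooth projective curve $C$ and an almost-simple group $G$, both over an algebraically closed field $k$ of characteristic zero. For $\delta\in\pi_1(G)$, let $\Mb_G^\delta$ be the moduli space of semistable $G$-bundles of type $\delta$ on $C$. Let $\M_G^\delta\subset\Mb_G^\delta$ be the locus of stable bundles which are simple, i.e.\ whose automorphism group is the center $\ZG$. A $G$-bundle $E$ can be modified by:
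\begin{enumerate}[(a)]
\item an automorphism $\sigma$ of $C$, which gives $(\sigma^{-1})^*E$;
\item an automorphism $\rho$ of $G$, which gives $\rho(E):=E\times^{\rho,G}G$, a bundle whose isomorphism class depends only on the image of $\rho$ in $\Out(G)$;
\item a $\ZG$-bundle $Z$, which gives the contracted product $E\otimes Z:=E\times_C^{\ZG}Z$.
\end{enumerate}
These operations make sense in families and respect semistability, stability and simplicity. The first and the third preserve the type. The second preserves it exactly when $\rho$ lies in the stabilizer $\Out(G,\delta)$ of $\delta$. The resulting automorphisms of $\Mb_G^\delta$ and $\M^\delta_G$ are called \emph{tautological}. The purpose of this paper is to give a simpler proof of the main theorem of \cite{Fr}.

\begin{theoremalpha}[Fringuelli; = Proposition \ref{P:inj} and Theorem \ref{T:surj}]\label{T:A}
Suppose that $C$ has genus $g\geq4$. For every almost-simple $G$ and every $\delta\in\pi_1(G)$, the homomorphism
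\[
\begin{array}{ccl}
H^1(C,\ZG)\rtimes\big(\Out(G,\delta)\times\Aut(C)\big)&\longrightarrow&\Aut(\Mb_G^\delta)\\[3pt]
(Z,\rho,\sigma)&\longmapsto&\big(E\mapsto\rho((\sigma^{-1})^*E)\otimes Z\big)
\end{array}
\]
is bijective, and so is the corresponding homomorphism to $\Aut(\M_G^\delta)$. Here $\sigma$ acts on $H^1(C,\ZG)$ by $(\sigma^{-1})^*$, and $\rho$ acts through its restriction to $\ZG$.
\end{theoremalpha}

The new ingredient is a description of $C$ in terms of quadratic forms. Let $\omega$ be the canonical bundle of $C$ and $\kappa$ the Killing form. The cotangent space of $\M_G^\delta$ at $E$ is $V_E:=H^0(C,\ad(E)\otimes\omega)$. A linear form $\xi$ on $H^0(C,\omega^2)$ defines a symmetric bilinear form on it:
\[
q_{\xi,E}(\theta,\theta'):=\xi\big(\kappa(\theta,\theta')\big).
\]
The functions $q_\xi(E,\theta):=q_{\xi,E}(\theta,\theta)$ are the quadratic Hitchin Hamiltonians. Let $\widehat C\subset H^0(C,\omega^2)^*$ be the affine cone over the bicanonical image of $C$. It consists of the multiples of the evaluations at points of $C$.

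\begin{theoremalpha}\label{T:B}
Suppose that $g\geq4$. Then $\xi\in\widehat C$ if and only if $\rk q_{\xi,E}\leq\dim G$ for all $E\in\M_G^\delta$.
\end{theoremalpha}

For $\operatorname{SL}_n$, Theorem \ref{T:A} goes back to Kouvidakis and Pantev \cite{KP}. It was reproved by Hwang and Ramanan \cite{HR} with Hecke curves, and more simply by Biswas, G\'omez and Mu\~noz \cite{BGM1}, who also treated symplectic bundles \cite{BGM2}. Fringuelli \cite{Fr} extended their method to all $G$. In all these works the curve is extracted from the locus of singular Hitchin fibers. For general $G$, this takes cameral covers, affine Springer fibers and Ng\^o's product formula. One then has to linearize the induced automorphism of the Hitchin base, show that it respects vanishing at points, and recover the Lie bracket from nilpotent cones and flag varieties. None of these steps occurs below, and the argument does not use the classification of simple groups.

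Three ideas are taken from those papers. As all of them do, we start from the classical description of the regular functions on the cotangent bundle. We rebuild $\ad(E)$ from the spaces of Higgs fields vanishing at a point, as in \cite[\S5]{BGM1}. Finally, we specialize to bundles of minuscule degree, as in \cite[Lemma 7.3]{Fr}; that lemma is equivalent to Proposition \ref{P:general}(i), which we prove along the way. As for Theorem \ref{T:B}, its easy implication was observed for rank two bundles by Hitchin \cite{Hi22}. The statement is a non-abelian analogue of Griffiths' idea of recognizing Schiffer variations by their rank \cite{Gr}.

The proof of Theorem \ref{T:A} runs as follows. An automorphism $\varphi$ acts linearly on the quadratic Hamiltonians and preserves their ranks. By Theorem \ref{T:B}, it induces an automorphism of $C$, which we may take to be trivial. Comparing radicals gives an isomorphism of vector bundles $\ad(E)\cong\ad(\varphi(E))$ for general $E$. A general bundle carries no tensors other than the $G$-invariant ones, so this isomorphism respects the brackets after rescaling. It then remains to pass from the adjoint group to $G$. Theorem \ref{T:B} itself is proved by specializing to a torus bundle, where each root contributes at least $2$ to the rank.

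Apart from standard algebraic geometry and Lie theory, the results we quote are Theorems \ref{T:moduli}, \ref{T:faltings} and \ref{T:raynaud}. No result of \cite{Fr} is assumed.

\medskip
\noindent\textbf{Outline of the paper.} Section \ref{S:hitchin} contains background material. Theorem \ref{T:B} is proved in Section \ref{S:rank} and applied to automorphisms in Section \ref{S:curve}. Section \ref{S:taut} deals with tensors on a general bundle and with the injectivity in Theorem \ref{T:A}. Section \ref{S:aut} deals with the surjectivity.

\begin{notations}
We fix a maximal torus $T\subset G$, with Lie algebras $\tg\subset\g$ and root system $\Phi$. We put $r:=\dim T$ and $n:=\dim G=r+|\Phi|$. We regard $G^{\ad}:=G/\ZG$ as the identity component of $\Aut(\g)$. The quotient $\Out(\g)$ is finite and contains $\Out(G)$. For a $G$-bundle $E$ and a finite-dimensional representation $R$, we write $E(R)$ for the associated vector bundle. We set $\ad(E):=E(\g)$ and $E^{\ad}:=E/\ZG$.
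\end{notations}

\begin{notations}
From now on $g\geq4$. We write $\M\subset\Mb$ for $\M^\delta_G\subset\Mb_G^\delta$, and $H^i(-)$ for $H^i(C,-)$. The symbols $V_E$ and $q_{\xi,E}$ are used for all $G$-bundles, stable or not. For $p\in C$, we put $V_E(-p):=H^0(\ad(E)\otimes\omega(-p))$. A \emph{general} point is one in a suitable non-empty Zariski open subset.
\end{notations}

\section{Moduli spaces and the Hitchin fibration.}\label{S:hitchin}
We begin with the facts about principal bundles that will be used.

\begin{teo}\label{T:moduli}\leavevmode
\begin{enumerate}[(i)]
\item The stack $\BG_G^\delta$ of $G$-bundles of type $\delta$ is smooth and irreducible, and the type is compatible with extension of the structure group \cite{Ho}.
\item $\Mb$ is an irreducible projective variety, and a stable bundle is determined up to isomorphism by its point in $\Mb$ \cite{Ram}. The smooth locus of $\Mb$ is $\M$ \cite[Corollary 3.4]{BH}.
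\item If $E$ is stable and $R$ is a representation of $G$, then $E(R)$ is a direct sum of stable vector bundles of degree zero \cite[Theorem 3.18]{RR}.
\end{enumerate}
\end{teo}

Where the references work over $\mathbb C$, the statements pass to $k$ by the Lefschetz principle. By (i) and (ii), a general point of $\BG_G^\delta$ is the same thing as a general point of $\M$.

First-order deformations of a $G$-bundle $E$ are classified by $H^1(\ad(E))$. Let $N$ be a fixed line bundle. The obstruction to extending $s\in H^0(E(R)\otimes N)$ along a deformation $v$ is the cup product
\begin{equation}\label{E:obs}
v\cdot s\in H^1(E(R)\otimes N)
\end{equation}
defined by the action of $\g$ on $R$. Serre duality and the Killing form identify $H^1(\ad(E))^*$ with $V_E$, and Riemann--Roch gives
\begin{equation}\label{E:RR}
\dim V_E=n(g-1)+h^0(\ad(E)).
\end{equation}

Choose homogeneous generators $p_1,\dots,p_r$ of $k[\g]^G$, of degrees $d_1\leq\dots\leq d_r$. Since $\g$ is simple, we can take $p_1(x)=\kappa(x,x)$, and $d_i>2$ for $i>1$. Let $\mathcal H$ be the moduli space of semistable $G$-Higgs bundles of type $\delta$, with its Hitchin morphism \cite{Hi87}
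\[
h:\mathcal H\to\mathbb A:=\bigoplus_{i=1}^rH^0(\omega^{d_i}),\qquad(E,\theta)\mapsto(p_1(\theta),\dots,p_r(\theta)).
\]

\begin{teo}[Hitchin, Faltings]\label{T:faltings}
The morphism $h$ is proper and surjective, and its general fiber is isomorphic to an abelian variety. The cotangent bundle $T^*\M$ is a dense open subset of $\mathcal H$, whose complement has codimension at least two.
\end{teo}

See \cite[\S\S II--III]{Fa}, where the codimension estimate is Theorem II.6, and also \cite[Theorem 2.2.4]{BD}. We need only the following well-known consequence.

\begin{lem}\label{L:functions}
The map $\xi\mapsto q_\xi$ identifies $H^0(\omega^2)^*$ with the space of regular functions on $T^*\M$ which are homogeneous of degree two on the fibers.
\end{lem}

\begin{proof}
Let $\widetilde{\mathcal H}$ be the normalization of $\mathcal H$. The smooth variety $T^*\M$ is open in $\widetilde{\mathcal H}$ with complement of codimension at least two, so the two have the same regular functions. The morphism $\widetilde{\mathcal H}\to\mathbb A$ is proper and surjective, its general fiber is irreducible, and $\mathbb A$ is normal. By Stein factorization, $h^*:k[\mathbb A]\to H^0(T^*\M,\oo)$ is an isomorphism. Linear forms on $H^0(\omega^{d_i})$ pull back to functions of degree $d_i$, so the part of degree two is $H^0(\omega^2)^*$.
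\end{proof}

\section{The rank of a quadratic Hamiltonian.}\label{S:rank}
In this section we fix $\xi\in H^0(\omega^2)^*\setminus\widehat C$. Theorem \ref{T:B} will follow from the next statement.

\begin{prop}\label{P:general}
For a general $G$-bundle $E$ of type $\delta$:
\begin{enumerate}[(i)]
\item $\ad(E)\otimes\omega$ is generated by its global sections;
\item $\rk q_{\xi,E}\geq2|\Phi|$.
\end{enumerate}
\end{prop}

We first treat the analogous question for line bundles, with the help of a classical result.

\begin{teo}[Raynaud {\cite[\S\S1.6--1.7]{Ray}}]\label{T:raynaud}
Let $F$ be a semistable vector bundle of rank two on $C$ with $\chi(F)\leq0$. Then $H^0(F\otimes N)=0$ for general $N\in\Pic^0(C)$.
\end{teo}

\begin{lem}\label{L:line}
Let $L$ be a general line bundle of degree $e\in\{0,1\}$.
\begin{enumerate}[(i)]
\item The line bundles $\omega\otimes L^{\pm1}$ are globally generated, with $h^1=0$ and $h^0=g-1\pm e$.
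\item The pairing $H^0(\omega\otimes L)\times H^0(\omega\otimes L^{-1})\to k$, $(a,b)\mapsto\xi(ab)$, has rank at least two.
\end{enumerate}
\end{lem}

\begin{proof}
\fbox{(i)} The line bundles $\oo(D-p)$, with $p\in C$ and $D\geq0$ of degree at most two, form a family of dimension at most $3<g$. Hence $H^0(L^{\mp1}(p))=0$ for all $p$. Dually, $H^1(\omega\otimes L^{\pm1}(-p))=0$ for all $p$, which gives (i).

\noindent\fbox{(ii)} As an element of $H^1(\omega^{-1})$, the form $\xi$ defines an extension
\[
0\to\oo\to F\to\omega\to0.
\]
Tensor it with $L^{-1}$. The coboundary $H^0(\omega\otimes L^{-1})\to H^1(L^{-1})=H^0(\omega\otimes L)^*$ is our pairing. Since $H^0(L^{-1})=0$, its rank is
\begin{equation}\label{E:rank}
g-1-e-h^0(F\otimes L^{-1}).
\end{equation}
Note that $\chi(F\otimes L^{-1})=-2e\leq0$. If $F$ is semistable, Theorem \ref{T:raynaud} shows that \eqref{E:rank} equals $g-1-e\geq2$.

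Otherwise, $F$ has a line subbundle of degree at least $g$. It maps non-trivially to $\omega$, so we obtain an exact sequence
\[
0\to\omega(-D)\to F\to\oo(D)\to0,
\]
where $D\geq0$ is independent of $L$ and has degree $m\leq g-2$. The original extension splits over $\omega(-D)\subset\omega$. This means that $\xi$ maps to zero in $H^1(\omega^{-1}(D))$, i.e.\ that $\xi$ vanishes on $H^0(\omega^2(-D))$. As $\xi\notin\widehat C$, we get $m\geq2$. A general line bundle of degree $d$ has $h^0=\max(0,d-g+1)$. Therefore $h^0(L^{-1}(D))=0$ and $h^0(\omega\otimes L^{-1}(-D))=g-1-e-m$, and \eqref{E:rank} equals $m\geq2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:general}]
On the open substack of $\BG_G^\delta$ where $H^0(\ad(E))=0$, the spaces $V_E$ form a vector bundle, and (i) and (ii) are open conditions. By irreducibility, it suffices to find one bundle in this substack which satisfies both. We obtain it by deforming a torus bundle.

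\smallskip
\noindent\underline{First Step: a torus bundle.} Recall that $\pi_1(G)$ is the quotient of $\Hom(\mathbb G_m,T)$ by the coroot lattice. Let $d$ be a lift of $\delta$ of minimal length for a Weyl-invariant scalar product. The identity
\[
|d-\alpha^\vee|^2=|d|^2-(\langle\alpha,d\rangle-1)|\alpha^\vee|^2
\]
shows that $\langle\alpha,d\rangle\leq1$ for all $\alpha\in\Phi$. Choose a set $\Delta$ of simple roots for which $d$ is dominant. Then $\langle\alpha,d\rangle\in\{0,1\}$ for every positive root $\alpha$.

Let $E_0$ be the $G$-bundle induced by a general $T$-bundle of degree $d$. It has type $\delta$, and
\[
\ad(E_0)=(\tg\otimes\oo)\oplus\bigoplus_{\alpha\in\Phi}L_\alpha,\qquad L_{-\alpha}=L_\alpha^{-1}.
\]
As $\alpha$ is a non-trivial character, it maps the $T$-bundles of degree $d$ onto $\Pic^{\langle\alpha,d\rangle}(C)$. So Lemma \ref{L:line} applies to $L_\alpha$ for every positive $\alpha$.

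\smallskip
\noindent\underline{Second Step: a space of Higgs fields.} For $\alpha\in\Delta$, let $W_\alpha$ be a general hyperplane in $H^0(\omega\otimes L_\alpha)$. For all the other roots, let $W_\alpha:=H^0(\omega\otimes L_\alpha)$. Set
\[
W:=\big(\tg\otimes H^0(\omega)\big)\oplus\bigoplus_{\alpha\in\Phi}W_\alpha\subset V_{E_0}.
\]
This subspace has codimension $r=h^0(\ad(E_0))$, so $\dim W=n(g-1)$ by \eqref{E:RR}.

For $\alpha\in\Delta$, the hyperplanes of $H^0(\omega\otimes L_\alpha)$ form a projective space of dimension at least $g-2\geq2$. Those with a base point form a curve, so $W_\alpha$ has no base point. Hence $W$ generates $\ad(E_0)\otimes\omega$.

For every positive $\alpha$, the pairing $W_\alpha\times W_{-\alpha}\to k$ given by $\xi$ has rank at least two. For $\alpha\notin\Delta$, this is Lemma \ref{L:line}(ii). For $\alpha\in\Delta$, it is an open condition on $W_\alpha$. It is non-empty, because $h^0(\omega\otimes L_\alpha)\geq3$, so a two-dimensional subspace on which the pairing has rank two lies in some hyperplane. Now, the summands $W_\alpha\oplus W_{-\alpha}$, for $\alpha>0$, are mutually orthogonal for $q_{\xi,E_0}$, and each $W_{\pm\alpha}$ is isotropic. Each summand thus contributes at least four to the rank, and $q_{\xi,E_0}$ has rank at least $2|\Phi|$ on $W$.

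\smallskip
\noindent\underline{Third Step: $W$ is a limit of spaces $V_E$.} For $\alpha\in\Delta$, choose $v_\alpha\in H^1(L_{-\alpha})=H^0(\omega\otimes L_\alpha)^*$ with kernel $W_\alpha$, and put $v:=\sum_{\alpha\in\Delta}v_\alpha\in H^1(\ad(E_0))$. Cover $C$ by two affine open subsets and represent $v$ by a section $\tilde v$ of $\bigoplus_{\alpha\in\Delta}L_{-\alpha}$ on their intersection. Since $\tilde v$ is nilpotent, we can reglue $E_0$ by $\exp(t\tilde v)$. This gives a family $\mathcal E=(E_c)_{c\in k}$ over $S:=\operatorname{Spec}k[t]$, whose first-order deformation at $t=0$ is $v$.

By Lemma \ref{L:line}(i), we have $H^1(\ad(E_0)\otimes\omega)=\tg\otimes H^1(\omega)=\tg$. For $\theta\in V_{E_0}$, with root components $\theta_\alpha$, the obstruction \eqref{E:obs} is therefore
\[
[v,\theta]=\sum_{\alpha\in\Delta}v_\alpha(\theta_\alpha)\,h_\alpha,
\]
where $h_\alpha$ spans $[\g_{-\alpha},\g_\alpha]$. The $h_\alpha$ form a basis of $\tg$, so the obstruction vanishes exactly on $W$.

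Consider the $k[t]$-module $\mathcal V:=H^0(C\times S,\ad(\mathcal E)\otimes\omega)$, which is free of finite rank. Its fiber $\mathcal V/t\mathcal V$ injects into $V_{E_0}$, and we have just seen that the image lies in $W$. Its fiber at a general $c\in k$ is $V_{E_c}$. Hence
\[
n(g-1)+h^0(\ad(E_c))=\rk\mathcal V\leq\dim W=n(g-1).
\]
It follows that $H^0(\ad(E_c))=0$ and $\mathcal V/t\mathcal V=W$. By the second step, $\mathcal V$ generates $\ad(\mathcal E)\otimes\omega$ along $C\times\{0\}$. As $C$ is proper, it does so along $C\times\{c\}$ for general $c$. Likewise, the $k[t]$-bilinear form $\xi(\kappa(-,-))$ on $\mathcal V$ has rank at least $2|\Phi|$ at $0$, hence at a general $c$. So $E_c$ is the required bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
The form attached to the evaluation at $p\in C$ is the pull-back of the Killing form along $V_E\to(\ad(E)\otimes\omega)_p\cong\g$, so it has rank at most $n$. If $\xi\notin\widehat C$, then Proposition \ref{P:general} gives $E\in\M$ with $\rk q_{\xi,E}\geq2|\Phi|>|\Phi|+r=n$.
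\end{proof}

\section{Reconstruction of the curve and of the adjoint bundle.}\label{S:curve}

\begin{prop}\label{P:curve}
There is a homomorphism $\Aut(\M)\to\Aut(C)$, $\varphi\mapsto\sigma_\varphi$, such that:
\begin{enumerate}[(i)]
\item the tautological automorphism attached to $(Z,\rho,\sigma)$ is sent to $\sigma$;
\item if $\sigma_\varphi=\Id_C$, then the vector bundles $\ad(E)$ and $\ad(\varphi(E))$ are isomorphic for general $E\in\M$.
\end{enumerate}
\end{prop}

\begin{proof}
An automorphism $\varphi$ lifts to $T^*\M$, giving linear isomorphisms $\lambda_E:V_E\to V_{\varphi(E)}$. By Lemma \ref{L:functions}, we get a linear action $\xi\mapsto\varphi_*\xi$ of $\Aut(\M)$ on $H^0(\omega^2)^*$, characterized by
\begin{equation}\label{E:equiv}
q_{\varphi_*\xi,\varphi(E)}(\lambda_E\theta,\lambda_E\theta')=q_{\xi,E}(\theta,\theta').
\end{equation}
By Theorem \ref{T:B}, this action preserves $\widehat C$. Since $\omega^2$ is very ample, it induces an action on $\mathbb P(\widehat C)\cong C$, which defines $\sigma_\varphi$.

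\noindent\fbox{(i)} In this case $\lambda_E\theta=d\rho((\sigma^{-1})^*\theta)$. The Killing form is invariant under $d\rho$, so $\kappa(\lambda_E\theta,\lambda_E\theta')=(\sigma^{-1})^*\kappa(\theta,\theta')$. Hence $\varphi_*$ sends an evaluation at $p$ to an evaluation at $\sigma(p)$.

\noindent\fbox{(ii)} For general $E$, both $E$ and $E':=\varphi(E)$ satisfy Proposition \ref{P:general}(i). Let $\xi\neq0$ be an evaluation at any point $p$. The map $V_E\to(\ad(E)\otimes\omega)_p$ is surjective and $\kappa$ is non-degenerate, so the radical of $q_{\xi,E}$ is $V_E(-p)$. The same is true for $E'$. As $\varphi_*\xi$ is a non-zero multiple of $\xi$, equation \eqref{E:equiv} gives $\lambda_E(V_E(-p))=V_{E'}(-p)$. Thus $\lambda_E\otimes\Id$ identifies the kernels of the surjections of vector bundles
\[
V_E\otimes\oo\to\ad(E)\otimes\omega\qquad\text{and}\qquad V_{E'}\otimes\oo\to\ad(E')\otimes\omega.
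\]
It therefore identifies their targets.
\end{proof}

\section{The tautological automorphisms of $\Mb_G^\delta$.}\label{S:taut}
The vector bundle $\ad(E)$ of a general $E$ determines its own Lie bracket, in the following sense.

\begin{prop}\label{P:bracket}
For a general $E\in\M$:
\begin{enumerate}[(i)]
\item the identity is the only automorphism of $\ad(E)$ as a Lie algebra bundle;
\item if $E'$ is any $G$-bundle and $\psi:\ad(E)\to\ad(E')$ is an isomorphism of vector bundles, then some non-zero multiple of $\psi$ preserves the brackets.
\end{enumerate}
\end{prop}

This rests on the next lemma. Over $\mathbb C$, the lemma can also be obtained from unitary representations with dense image, as in \cite[Lemmas 2.1 and 2.2]{BH}.

\begin{lem}\label{L:tensors}
Let $R$ be a representation of $G$. Then $H^0(E(R))=R^G$ for general $E\in\M$.
\end{lem}

\begin{proof}
Take $E$ stable and in the open substack of $\BG_G^\delta$ where $h^0(E(R))$ is minimal. This substack is reduced, so by Grauert's theorem every $s\in H^0(E(R))$ extends along every first-order deformation of $E$. By \eqref{E:obs}, the morphism
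\[
\ad(E)\to E(R),\qquad x\mapsto x\cdot s,
\]
induces the zero map on $H^1$. By Theorem \ref{T:moduli}(iii), its image $I$ is a direct summand of $E(R)$ of degree zero. Hence $H^1(\ad(E))\to H^1(I)$ is surjective and $H^1(I)\to H^1(E(R))$ is injective, which forces $H^1(I)=0$. But $h^1(I)\geq(g-1)\rk I$, so $I=0$. Thus $s$ is a section of the subbundle annihilated by $\g$, which is $R^G\otimes\oo$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:bracket}]
\fbox{(i)} By Lemma \ref{L:tensors} for $R=\operatorname{End}(\g)$ and Schur's lemma, every endomorphism of $\ad(E)$ is a scalar. The only non-zero scalar preserving the bracket is $1$.

\noindent\fbox{(ii)} Apply Lemma \ref{L:tensors} to $R=\Hom(\Lambda^2\g,\g)$. It shows that $\psi^{-1}[\psi(-),\psi(-)]$ is induced by a $G$-invariant bracket $\{-,-\}$ on $\g$. The Lie algebra $(\g,\{-,-\})$ is isomorphic to a fiber of $\ad(E')$, so it is simple. By invariance, $[x,-]$ is a derivation of it for every $x\in\g$. Hence $[x,-]=\{Ax,-\}$ for a unique $Ax\in\g$. The map $A$ is linear, $G$-equivariant and non-zero, so it is a scalar $c\neq0$. Then $\psi[x,y]=c[\psi x,\psi y]$, and $c\psi$ preserves the brackets.
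\end{proof}

\begin{rmk}\label{R:class}
An isomorphism of Lie algebra bundles $\ad(E)\to\ad(E')$ is given, in local trivializations of $E$ and $E'$, by maps $\psi_i$ with values in $\Aut(\g)$. Their image in $\Out(\g)$ is independent of the trivializations, and it is constant because $C$ is connected. We call it the \emph{class} of the isomorphism. If $\rho\in\Aut(\g)$ represents the class, the $G^{\ad}$-valued maps $\psi_i\rho^{-1}$ glue to an isomorphism $\rho(E^{\ad})\cong(E')^{\ad}$. For $\rho\in\Aut(G)$, the canonical isomorphism $d\rho:\ad(E)\to\ad(\rho(E)\otimes Z)$ has class $\rho$.
\end{rmk}

\begin{prop}\label{P:inj}
If $(Z,\rho,\sigma)$ acts trivially on $\M$, then it is the identity element.
\end{prop}

\begin{proof}
By Proposition \ref{P:curve}(i), $\sigma=\Id_C$. Take a general $E$ and an isomorphism of $G$-bundles $u:E\to\rho(E)\otimes Z$. The induced isomorphism $\ad(u)$ has trivial class, and it equals $d\rho$ by Proposition \ref{P:bracket}(i). So $\rho$ is trivial in $\Out(G)$, and we may represent it by $\Id_G$.

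Now $u:E\to E\otimes Z$ induces the identity on $\ad(E)$, again by Proposition \ref{P:bracket}(i), and hence on $E^{\ad}$. It follows that $u(e)=[e,z(e)]$ for a unique $C$-morphism $z:E\to Z$. Since $u$ is $G$-equivariant, $z$ is $G$-invariant. It thus descends to a section of $Z$, and $Z$ is trivial.
\end{proof}

\section{The automorphism group of $\Mb_G^\delta$.}\label{S:aut}

\begin{teo}\label{T:surj}
Every automorphism of $\M$, and every automorphism of $\Mb$, is tautological.
\end{teo}

\begin{proof}
An automorphism of $\Mb$ preserves the smooth locus $\M$ and is determined by its restriction to it. So it is enough to consider $\varphi\in\Aut(\M)$. By Proposition \ref{P:curve}(i), we may assume $\sigma_\varphi=\Id_C$. We will use twice the following fact, which holds because the locus where two morphisms of varieties agree is closed.
\begin{itemize}
\item[$(*)$] Let $f,f_1,\dots,f_m:X\to Y$ be morphisms of varieties, with $X$ irreducible. If $f(x)\in\{f_1(x),\dots,f_m(x)\}$ for general $x$, then $f=f_i$ for some $i$.
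\end{itemize}

\noindent\underline{First Step: the adjoint group.} By Propositions \ref{P:curve}(ii) and \ref{P:bracket}(ii), the Lie algebra bundles $\ad(E)$ and $\ad(\varphi(E))$ are isomorphic for general $E$. Remark \ref{R:class} then gives $\rho\in\Aut(\g)$ such that
\begin{equation}\label{E:adjoint}
\varphi(E)^{\ad}\cong\rho(E^{\ad}).
\end{equation}
Both sides are stable, because isogenies do not affect reductions to parabolic subgroups. Since $\Out(\g)$ is finite, we can apply $(*)$ with $Y$ the moduli space of semistable $G^{\ad}$-bundles. We find a single $\rho$ for which \eqref{E:adjoint} holds for all $E\in\M$. Comparing types, we see that $\rho$ fixes $\delta\in\pi_1(G)\subset\pi_1(G^{\ad})$.

\smallskip
\noindent\underline{Second Step: the central twist.} Let $\pi:H\to G$ be the connected finite cover with $\pi_1(H)=\langle\delta\rangle$, and let $K:=\ker\pi$. As $\rho$ preserves $\pi_1(H)$, it defines an automorphism of $H$. Extension of the structure group along $\pi$ and along $\pi\rho$ gives morphisms
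\[
a,b:\Mb_H^\delta\to\Mb.
\]
They are dominant, since isogenies induce isomorphisms on the deformation spaces $H^1(\ad(-))$. The variety $X:=a^{-1}(\M)$ is irreducible and parametrizes stable bundles.

For $F\in X$, equation \eqref{E:adjoint} gives an isomorphism $b(F)^{\ad}\cong\varphi(a(F))^{\ad}$. Its \'etale-local lifts to isomorphisms of $G$-bundles form a $\ZG$-bundle $Z$, and
\begin{equation}\label{E:twist}
\varphi(a(F))\cong b(F)\otimes Z.
\end{equation}
The group $H^1(C,\ZG)$ is finite. By $(*)$, there is a single $Z$ for which \eqref{E:twist} holds for all $F\in X$.

\smallskip
\noindent\underline{Third Step: $\rho$ descends to $G$.} Let $\eta\in H^1(C,K)$. Replacing $F$ by $F\otimes\eta$ does not change $a(F)$. By \eqref{E:twist}, it does not change $b(F)$ either, so
\[
b(F)\cong b(F\otimes\eta)\cong b(F)\otimes(\pi\rho)_*\eta\qquad\text{for all }F\in X.
\]
As $b$ is dominant, $(\pi\rho)_*\eta\in H^1(C,\ZG)$ acts trivially on $\M$. It is therefore zero, by Proposition \ref{P:inj}. For finite abelian groups $A$, we have $H^1(C,A)\cong A^{2g}$ functorially in $A$. Since $\eta$ was arbitrary, the homomorphism $\pi\rho:K\to\ZG$ is trivial, i.e.\ $\rho(K)=K$.

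Hence $\rho$ defines an element of $\Out(G,\delta)$, and $b(F)=\rho(a(F))$. Now \eqref{E:twist} says that $\varphi(E)\cong\rho(E)\otimes Z$ for $E$ in the dense subset $a(X)$, and so for all $E\in\M$.
\end{proof}

Together with Proposition \ref{P:inj}, this proves Theorem \ref{T:A}.

\begin{rmk}
The third step is needed only when $\Out(G)\neq\Out(\g)$, that is, for $\operatorname{SO}_8$ and the semispin groups. There one cannot argue with a single bundle, as is done in the last lemma of \cite[\S7]{Fr}. For example, let $F$ be a general $\operatorname{Spin}_8$-bundle and $\tau$ a triality automorphism. The $\operatorname{SO}_8$-bundles induced by $F$ and $\tau(F)$ have the same type, and their Lie algebra bundles are related by an isomorphism of class $\tau\notin\Out(\operatorname{SO}_8)$. By Proposition \ref{P:bracket}(i) there is no other isomorphism, so these two bundles do not differ by operations (b) and (c). The third step shows that such a correspondence never comes from an automorphism of $\M$.
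\end{rmk}

\begin{thebibliography}{BGM2}

\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.

\bibitem[BGM1]{BGM1} I.~Biswas, T.~L.~G\'omez and V.~Mu\~noz, \emph{Automorphisms of moduli spaces of vector bundles over a curve}, Expo. Math. 31 (2013), 73--86.

\bibitem[BGM2]{BGM2} I.~Biswas, T.~L.~G\'omez and V.~Mu\~noz, \emph{Automorphisms of moduli spaces of symplectic bundles}, Internat. J. Math. 23 (2012); arXiv:1009.1975.

\bibitem[BH]{BH} I.~Biswas and N.~Hoffmann, \emph{A Torelli theorem for moduli spaces of principal bundles over a curve}, Ann. Inst. Fourier 62 (2012), 87--106.

\bibitem[Fa]{Fa} G.~Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993), 507--568.

\bibitem[Fr]{Fr} R.~Fringuelli, \emph{Automorphisms of moduli spaces of principal bundles over a smooth curve}, arXiv:2112.08750.

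\bibitem[Gr]{Gr} P.~Griffiths, \emph{Infinitesimal variations of Hodge structure (III): determinantal varieties and the infinitesimal invariant of normal functions}, Compositio Math. 50 (1983), 267--324.

\bibitem[Hi87]{Hi87} N.~Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. 54 (1987), 91--114.

\bibitem[Hi22]{Hi22} N.~Hitchin, \emph{Multiplicity algebras for rank 2 bundles on curves of small genus}, arXiv:2203.03424.

\bibitem[Ho]{Ho} N.~Hoffmann, \emph{On moduli stacks of $G$-bundles over a curve}, in: Affine flag manifolds and principal bundles, Birkh\"auser, 2010, 155--163.

\bibitem[HR]{HR} J.-M.~Hwang and S.~Ramanan, \emph{Hecke curves and Hitchin discriminant}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004), 801--817.

\bibitem[KP]{KP} A.~Kouvidakis and T.~Pantev, \emph{The automorphism group of the moduli space of semi stable vector bundles}, Math. Ann. 302 (1995), 225--268.

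\bibitem[RR]{RR} S.~Ramanan and A.~Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. 36 (1984), 269--291.

\bibitem[Ram]{Ram} A.~Ramanathan, \emph{Moduli for principal bundles over algebraic curves I, II}, Proc. Indian Acad. Sci. Math. Sci. 106 (1996), 301--328 and 421--449.

\bibitem[Ray]{Ray} M.~Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France 110 (1982), 103--125.

\end{thebibliography}
\end{document}
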